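\documentclass[onecolumn,11pt,letterpaper]{article}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bd}{\bar\partial}

\title{The Limit of Deterministic Approximation for\\ the Submodular Multiple Knapsack Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the submodular multiple knapsack problem (SMKP), $n$ elements are packed into bins of given budgets so as to maximize a monotone submodular function. Sun, Zhang and Zhang gave a deterministic $(1-e^{-1}-\epsilon)$-approximation with running time $n^{\poly(1/\epsilon)}$, and left open whether the loss $\epsilon$ can be removed. We show that, in the value oracle model, the best ratio of deterministic polynomial-time algorithms is $1-e^{-1}-(\log n)^{-\Theta(1)}$. First, we give a deterministic $(1-e^{-1}-\epsilon)$-approximation with running time $2^{\widetilde O(1/\epsilon^2)}\poly(n)$. It yields the ratio $1-e^{-1}-\widetilde O(1/\sqrt{\log n})$ in polynomial time. Second, we prove that every deterministic algorithm with polynomially many queries loses $\Omega(1/\log^2 n)$, and that the ratio $1-e^{-1}$ itself requires $2^{n^{\Omega(1)}}$ queries. Thus the open question has a negative answer for deterministic algorithms.
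\end{abstract}

\section{Introduction}

An instance of the \emph{submodular multiple knapsack problem} (SMKP) has a set $N$ of $n$ elements with costs $c(u)>0$, a set $M$ of $m$ bins with budgets $B_j>0$, and a monotone submodular function $f:2^N\to\mathbb{R}_+$ given by a value oracle. A set is feasible if it can be distributed among the bins without exceeding any budget. We look for a feasible set of maximum value. For additive $f$, this is the classical multiple knapsack problem (MKP).

With one bin, Sviridenko's deterministic algorithm attains the ratio $1-e^{-1}$ \cite{Svi04}, and no larger constant is possible with polynomially many queries \cite{NW78}. With arbitrarily many bins, Fairstein et al.~\cite{FKNRS20} obtained the ratio $1-e^{-1}-\epsilon$ by a randomized algorithm, and Sun, Zhang and Zhang \cite{SZZ23} obtained it deterministically. Both algorithms enumerate $\poly(1/\epsilon)$ elements of an optimal solution; in \cite{SZZ23} the number is $\Theta(\epsilon^{-9})$. They therefore run in polynomial time only for constant $\epsilon$. Sun et al.~also gave a deterministic $(1-e^{-1})$-approximation for a constant number of bins. Following \cite{FKNRS20}, they asked whether $\epsilon$ can be removed in general.

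We answer this question for deterministic algorithms. Our first result makes the degree of the polynomial independent of $\epsilon$, so that the loss tends to zero in polynomial time. To our knowledge, such a running time was not known for SMKP even with randomization. We write $|I|$ for the input size.

\begin{theorem}\label{thm:upper}
For every $\epsilon\in(0,1/2)$, SMKP has a deterministic $(1-e^{-1}-\epsilon)$-approximation algorithm with running time $2^{O(\epsilon^{-2}\log^2(1/\epsilon))}\cdot\poly(|I|)$. In particular, a deterministic polynomial-time algorithm attains the ratio
\[1-e^{-1}-O\left(\frac{\log\log n}{\sqrt{\log n}}\right).\]
\end{theorem}

Our second result shows that an inverse polylogarithmic loss is unavoidable. It is unconditional and allows unlimited computation between queries.

\begin{theorem}\label{thm:lower}
There are absolute constants $c_0>0$ and $n_0$ with the following property. Let $n\ge n_0$ and $1\le k\le n^{1/100}$ be integers. Every deterministic algorithm that makes at most $n^k$ value queries on SMKP instances with $n$ elements has approximation ratio at most
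\[1-e^{-1}-\frac{c_0}{k^{13}\log^2 n}.\]
\end{theorem}

\begin{corollary}\label{cor}
For deterministic algorithms for SMKP in the value oracle model:
\begin{enumerate}
\item The best ratio in polynomial time is $1-e^{-1}-(\log n)^{-\Theta(1)}$.
\item The ratio $1-e^{-1}$ requires more than $2^{n^{1/100}}$ queries for all large $n$.
\item If the ratio $1-e^{-1}-\epsilon$ is attained for all $\epsilon$ with $T(\epsilon)\cdot\poly(|I|)$ queries, then $T(\epsilon)=2^{\Omega(1/\sqrt\epsilon)}$.
\end{enumerate}
\end{corollary}

For fixed $k$, our hard instances have only $O(\log^2 n)$ bins, and each bin holds at most one element. Their feasible sets form a matroid, so a randomized algorithm attains exactly $1-e^{-1}$ on them in expectation \cite{CCPV11}. The loss in Theorem \ref{thm:lower} is therefore due to determinism.

\subsection{Technique Overview}

We keep the outer structure of \cite{SZZ23}. The bins are grouped into blocks of equal budget, and each of $\rho=\Theta(1/\epsilon)$ rounds spends a $1/\rho$ share of the resources. In place of enumerating elements, we guess marginal values and take the cheapest elements that attain them. This idea comes from the single-knapsack algorithms of Badanidiyuru and Vondr\'ak \cite{BV14} and Ene and Nguyen \cite{EN19}. As in \cite{EN19}, we keep the number of fractional choices small, so that expectations can be computed exactly.

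\subsubsection{The Identical Case}

With many bins, there are too many large elements to guess a value for each. We sort them into $\rho^2$ groups by cost and guess one value per group. For each guess, we find the least cost threshold under which the greedy algorithm reaches that value. The resulting set almost fits into a $1/\rho$ share of the bins. An approximation scheme for MKP then packs it.

\subsubsection{The General Case}

A guess for a block can be tested at once, by packing the resulting set. Hence the numbers of guesses for different blocks add up rather than multiply. The $\poly(\rho)$ largest bins belong to no large block, and we treat them together. Their most expensive elements form $O(\rho\log\rho)$ groups of geometrically growing size. Only the guesses for these groups are carried through all rounds.

\subsubsection{The Lower Bound}

The hard instance has $d$ classes of elements and $K$ bins for each class. A good solution must take almost exactly $K$ elements from a typical class, whereas independent sampling would be off by about $\sqrt K$. We perturb the objective by a function $V$ that penalizes such balanced sets.

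One may view $V$ as the capital of a gambler who sees a set in batches of $d/2$ elements and makes fair bets on the classes in the next batch. Every batch misses half of the classes. This allows bets that lose $\Omega(d\sqrt K)$ on every balanced set. A set has no canonical division into batches, so the adversary records one for each queried set. It merges these records into one smooth function in such a way that new records never change old answers. After $q$ queries, the derivatives of this function have grown only by factors polylogarithmic in $q$. Since the bets are fair, a solution of value close to $1$ can still be planted after the algorithm has stopped.

\subsection{Related Work}

Approximation schemes for MKP were found by Kellerer \cite{Kel99} for equal budgets and by Chekuri and Khanna \cite{CK05} in general. We use the efficient scheme of Jansen \cite{Jan12}. The first constant ratios for SMKP are due to Feldman \cite{Fel13}. For equal budgets, Fairstein, Kulik and Shachnai \cite{FKS21} gave a randomized polynomial-time algorithm with loss $O((\log m)^{-1/4})$. Since one may assume $m\le n$, Theorem \ref{thm:upper} also improves this bound.

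For a matroid constraint, Buchbinder and Feldman \cite{BF24} gave a deterministic $(1-e^{-1}-\epsilon)$-approximation. Li, Liu and Vondr\'ak \cite{LLV20} showed that removing $\epsilon$ is costly for a different resource, the number of adaptive rounds. Our lower bound uses three known ideas: hiding an optimal solution \cite{NW78}, obtaining hard submodular functions from smooth ones \cite{Von13}, and building the objective in response to the queries \cite{NY83}.

\subsection{Organization}

Section \ref{sec:pre} fixes notation and gives the basic subroutines. Section \ref{sec:id} treats bins of equal budget, and Section \ref{sec:gen} proves Theorem \ref{thm:upper}. Section \ref{sec:low} proves Theorem \ref{thm:lower} and can be read independently. Section \ref{sec:con} states what remains open.

\section{Preliminaries}\label{sec:pre}

We assume $f(\emptyset)=0$ and write $f(T\mid S)=f(S\cup T)-f(S)$ and $c(S)=\sum_{u\in S}c(u)$. An optimal set is denoted by $OPT$. For the algorithms, we assume that oracle answers are rationals of polynomial length. We may also assume that every element fits into some bin and that $f(OPT)>0$.

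Throughout Sections \ref{sec:pre}--\ref{sec:gen}, $\rho\ge16$ is a power of two, and $g$ denotes a monotone submodular function on $N$ with $g(\emptyset)=0$. Let $\Theta_N=\{0\}\cup\{c(u):u\in N\}$ be the set of cost thresholds.

\subsection{The Greedy Algorithm}

Algorithm \ref{alg:greedy} is the density greedy algorithm restricted to elements of cost at most $\theta$. Its size function $\sigma$ is either the cost $c$ or the unit function $\one$.

\begin{algorithm}[htb]
\KwIn{function $g$, threshold $\theta$, size function $\sigma\in\{c,\one\}$, budget $z\ge0$.}
$X=\emptyset$.\\
\While{$\sigma(X)<z$ and some $u\notin X$ has $c(u)\le\theta$}{
Add to $X$ such an element $u$ that maximizes $g(u\mid X)/\sigma(u)$.}
\Return $X$.
\caption{\textsc{Greedy}}\label{alg:greedy}
\end{algorithm}

If $\sigma=c$, then $c(X)\le z+\theta$. If $\sigma=\one$ and $z$ is an integer, then $|X|\le z$.

\begin{lemma}\label{lem:greedy}
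Let $G$ be a set of elements of cost at most $\theta$ with $\sigma(G)\le\rho z$. Then the output $X$ of Algorithm \ref{alg:greedy} satisfies $g(X)\ge g(G)/(\rho+1)$.
\end{lemma}

\begin{proof}
This is clear if $G\subseteq X$. Otherwise $\sigma(X)\ge z>0$, and each $o\in G\setminus X$ was a candidate in every iteration. By submodularity, every chosen element had density at least $g(o\mid X)/\sigma(o)$. Thus $g(o\mid X)\le\sigma(o)g(X)/z$. Summing over $o$ gives $g(G)-g(X)\le\rho\, g(X)$.
\end{proof}

Usually the right threshold is unknown, and we recover it from a guessed value $\lambda\ge0$. Let $w$ be a positive integer that is smaller than $\rho$ or a multiple of $\rho$, and let $p(w)=\min\{1,w/\rho\}$. The procedure $\textsc{Cheapest}(g,w,\lambda)$ computes
\[X_\theta=\textsc{Greedy}(g,\theta,\one,\lceil w/\rho\rceil)\qquad(\theta\in\Theta_N).\]
It returns $X_\theta$ for the least $\theta$ with $p(w)g(X_\theta)\ge\lambda$, or $\emptyset$ if there is no such $\theta$.

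\begin{lemma}\label{lem:cheap}
Suppose that $|G|\le w$ and $\lambda\le g(G)/(\rho+1)$. Then $X=\textsc{Cheapest}(g,w,\lambda)$ satisfies $p(w)g(X)\ge\lambda$ and $|X|\le\lceil w/\rho\rceil$. Every element of $X$ costs at most $\max_{o\in G}c(o)$, and $X=\emptyset$ if $G=\emptyset$.
\end{lemma}

\begin{proof}
It suffices to check that $\theta=\max_{o\in G}c(o)$ qualifies, where $\theta=0$ if $G=\emptyset$. If $\rho$ divides $w$, this is Lemma \ref{lem:greedy}. If $w<\rho$, the best single element has value at least $g(G)/w$, so $p(w)g(X_\theta)\ge g(G)/\rho$.
\end{proof}

\subsection{Packing a Given Set}

Jansen \cite{Jan12} gave a deterministic algorithm for MKP with arbitrary budgets that finds a $(1-1/\rho)$-approximate solution in time $2^{O(\rho\log^4\rho)}\poly(|I|)$. Given a set $S=\{u_1,u_2,\dots\}$ and bins $M'$, the procedure $\textsc{Pack}(g,S,M')$ assigns the profit $g(u_i\mid\{u_1,\dots,u_{i-1}\})$ to $u_i$ and runs this algorithm. Its output is always a feasible packing.

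\begin{lemma}\label{lem:pack}
Suppose that some random subset of $S$ is always feasible for $M'$ and contains each element of $S$ with probability at least $\alpha$. Then $\textsc{Pack}(g,S,M')$ returns a set of value at least $(1-1/\rho)\,\alpha\, g(S)$.
\end{lemma}

\begin{proof}
The profits sum to $g(S)$, so some feasible subset has profit at least $\alpha g(S)$. By submodularity, the value of any subset of $S$ is at least its profit.
\end{proof}

We use the next fact for elements of small cost.

\begin{lemma}\label{lem:pour}
Suppose that $c(S)$ is at most the total capacity of $h$ containers. Then all but at most $h$ elements of $S$ can be packed into these containers.
\end{lemma}

\begin{proof}
Fill the containers in turn. When an element makes the current container overflow, set it aside and move to the next container. Each overflow consumes more cost than the capacity of its container, so the elements run out before the containers do.
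\end{proof}

\section{The Identical Case}\label{sec:id}

In this section there are $m$ bins of budget $B$, where $m$ is a positive multiple of $\rho^4$. Algorithm \ref{alg:share} uses only $m/\rho$ of the bins and collects almost a $1/\rho$ fraction of the optimum for all $m$ bins.

\begin{algorithm}[htb]
\KwIn{function $g$, budget $B$, number of bins $m$.}
Let $b=m/\rho$, and let $M'$ consist of $b$ bins of budget $B$.\\
Let $v=\max(\{0\}\cup\{g(u):c(u)\le B\})$. If $v=0$, return the empty packing.\\
\ForEach{$W\in\{2^hv:0\le h\le\lceil\log_2n\rceil\}$, $z\in\{0,\dots,n\}$ and $a\in\{0,\dots,\rho^4\}^{\rho^2}$}{
$X=X_0=\textsc{Greedy}(g,B/\rho,c,zB/\rho^2)$.\\
\For{$i=1$ to $\rho^2$}{
$X_i=\textsc{Cheapest}(g(\cdot\mid X),b,a_iW/\rho^4)$ and $X=X\cup X_i$.}
Record $\textsc{Pack}(g,X,M')$.}
\Return the recorded packing of largest value.
\caption{\textsc{Share}}\label{alg:share}
\end{algorithm}

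Let $Y=Y_1\cup\dots\cup Y_m$ be an optimal packing of the $m$ bins with respect to $g$. We may assume $v>0$, so that $0<v\le g(Y)\le nv$. Let $G_0$ consist of the elements of $Y$ of cost at most $B/\rho$. There are at most $\rho m=\rho^2b$ other elements in $Y$. Following the linear grouping of \cite{VL81}, sort them by non-increasing cost and cut them into consecutive groups $G_1,\dots,G_{\rho^2}$ of $b$ elements. The last nonempty group may be smaller.

We analyze the iteration in which $g(Y)\le W\le2g(Y)$, $z=\lceil\rho\,c(G_0)/B\rceil$, and
\[a_i=\left\lfloor\frac{\rho^4\,g(G_i\mid X_0\cup\dots\cup X_{i-1})}{(\rho+1)W}\right\rfloor\qquad(1\le i\le\rho^2).\]
All these numbers lie in the enumerated ranges. Let $X$ be the final set of this iteration.

\begin{lemma}\label{lem:idpack}
The set $X$ fits into at most $(1+6/\rho)b$ bins of budget $B$.
\end{lemma}

\begin{proof}
Consider the vectors $\xi\in[0,1]^m$ that satisfy
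\[\sum_j\xi_j=b,\qquad\sum_j\xi_j\,c(Y_j\cap G_0)=\frac{c(G_0)}{\rho},\qquad\sum_j\xi_j|Y_j\cap G_i|=\frac{|G_i|}{\rho}\quad(1\le i\le\rho^2).\]
The vector with all entries $1/\rho$ is one of them. A vertex of this polytope has at most $\rho^2+2$ fractional entries. Since $b\ge\rho^3$, its support $P$ has size $|P|\le b+\rho^2+2\le(1+2/\rho)b$. Together, the sets $Y_j$ with $j\in P$ contain at least $b/\rho$ elements of each full group, and elements of $G_0$ of total cost at least $c(G_0)/\rho$. We reuse their places.

Let $i\ge2$ and $X_i\ne\emptyset$. By Lemma \ref{lem:cheap}, $G_i\neq\emptyset$, so $G_{i-1}$ is full. Moreover, $|X_i|\le b/\rho$, and no element of $X_i$ costs more than any element of $G_{i-1}$. Hence $X_i$ fits into the places of $G_{i-1}$ in the bins of $P$. We put the elements of $X_1$ into $b/\rho$ new bins.

It remains to pack $X_0$, whose cost is at most $zB/\rho^2+B/\rho\le c(G_0)/\rho+B$. Apply Lemma \ref{lem:pour} to one new bin and the spaces that $G_0$ occupies in the bins of $P$. At most $|P|+1\le2b$ elements remain. Each costs at most $B/\rho$, so they fit into $2b/\rho$ further bins. The total number of bins is at most $|P|+3b/\rho+1\le(1+6/\rho)b$.
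\end{proof}

\begin{theorem}\label{thm:share}
Algorithm \ref{alg:share} packs a set of value at least $\frac{1-11/\rho}{\rho}\,g(Y)$ into $m/\rho$ bins. It uses $2^{O(\rho^2\log\rho)}\poly(|I|)$ time and evaluations of $g$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:greedy} and \ref{lem:cheap} and submodularity,
\[g(X)\ge\frac1{\rho+1}\sum_{i=0}^{\rho^2}g(G_i\mid X)-\frac W{\rho^2}\ge\frac{g(Y)-g(X)}{\rho+1}-\frac{2g(Y)}{\rho^2}.\]
Hence $g(X)\ge\big(\frac1{\rho+2}-\frac2{\rho^2}\big)g(Y)\ge\frac{1-4/\rho}{\rho}\,g(Y)$. Keep $b$ uniformly random bins of the packing in Lemma \ref{lem:idpack}, or all of them if there are fewer. This shows that Lemma \ref{lem:pack} applies with $\alpha=1-6/\rho$, and the value bound follows. There are $(\rho^4+1)^{\rho^2}\poly(n)$ iterations, each taking time $2^{O(\rho\log^4\rho)}\poly(|I|)$.
\end{proof}

\section{The General Case}\label{sec:gen}

\subsection{Reshaping the Instance}

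We use the structuring lemma of Fairstein et al.

\begin{lemma}[\cite{FKNRS20}]\label{lem:block}
Given bins and a positive integer $t$, one can in polynomial time discard some bins, lower some budgets, and partition the remaining bins into blocks $M_1,M_2,\dots$ with the following properties. Block $M_h$ consists of $t^{\lfloor(h-1)/t^2\rfloor}$ bins of equal budget. For every SMKP instance on the original bins, the optimal value on the new bins is at least $(1-1/t)f(OPT)$.
\end{lemma}

Apply the lemma with $t=\rho^4$, and let $\widetilde{OPT}$ be an optimal packing of the new bins. At most $\rho^8$ blocks consist of a single bin. We call these bins the \emph{top bins}. All other blocks are called \emph{large}, and their sizes are multiples of $\rho^4$.

We group the contents of the top bins geometrically, in the spirit of \cite{KK82,FKNRS20}. Let
\[\ell=\rho(8\log_2\rho+1),\qquad w_i=2^{\lfloor(i-1)/\rho\rfloor},\qquad r_i=w_1+\dots+w_{i-1}\qquad(1\le i\le\ell),\]
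and let $R=w_1+\dots+w_\ell$. Each $w_i$ is smaller than $\rho$ or a multiple of $\rho$, and
\begin{equation}\label{eq:groups}
r_i\ge\rho(w_i-1),\qquad R/\rho=2\rho^8-1.
\end{equation}
Let $o_1,o_2,\dots$ be the elements of $\widetilde{OPT}$ in the top bins, sorted by non-increasing cost. Put
\[G_i=\{o_j:r_i<j\le r_i+w_i\}\quad(1\le i\le\ell),\qquad G_0=\{o_j:j>R\}.\]
Some of these groups may be incomplete or empty. They are used only in the analysis.

\subsection{The Final Algorithm}

Algorithm \ref{alg:final} maintains a list $\mathcal L$ of pairs $(X,p)$ with $X\subseteq N$ and $0<p\le1$. Select each pair independently with its probability $p$, and let $Z_{\mathcal L}$ be the union of the selected sets. Define
\[F(\mathcal L)=\Ex[f(Z_{\mathcal L})],\qquad g_{\mathcal L}(T)=\Ex[f(T\mid Z_{\mathcal L})].\]
The function $g_{\mathcal L}$ is monotone and submodular, and it decreases pointwise as the list grows. Appending $(X,p)$ increases $F$ by exactly $p\,g_{\mathcal L}(X)$. At most $\rho\ell$ pairs will have $p<1$, so $g_{\mathcal L}$ can be evaluated exactly with $2^{\rho\ell+1}$ queries.

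\begin{algorithm}[htb]
\KwIn{an SMKP instance and the parameter $\rho$.}
Apply Lemma \ref{lem:block} with $t=\rho^4$, and let $v=\max_{u\in N}f(u)$.\\
\ForEach{$W\in\{2^hv:0\le h\le\lceil\log_2n\rceil\}$, $\theta\in\Theta_N$, $z\in\{0,\dots,n\}$ and $a\in\{0,\dots,\rho^2\ell\}^{\rho\times\ell}$}{
Let $\mathcal L$ be the empty list.\\
\For{$\tau=1$ to $\rho$}{
\For{$i=1$ to $\ell$}{
Append $\big(\textsc{Cheapest}(g_{\mathcal L},w_i,a_{\tau i}W/(\rho^2\ell)),\ p(w_i)\big)$ to $\mathcal L$.}
Append $\big(\textsc{Greedy}(g_{\mathcal L},\theta,c,z\theta/\rho),\ 1\big)$ to $\mathcal L$.\label{line:small}\\
\ForEach{large block, with $m'$ bins of budget $B'$}{
Append $\big(\textsc{Share}(g_{\mathcal L},B',m'),\ 1\big)$ to $\mathcal L$.}}
\ForEach{possible outcome $S$ of $Z_{\mathcal L}$}{Record $\textsc{Pack}(f,S,M)$.}}
\Return the recorded packing of largest value.
\caption{The Final Algorithm}\label{alg:final}
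\end{algorithm}

We analyze the following guess. Choose $W$ with $f(OPT)\le W\le2f(OPT)$. If $G_0=\emptyset$, let $\theta=z=0$. Otherwise let $\theta=c(o_{R+1})$ and $z=\lceil c(G_0)/\theta\rceil$. Finally, let
\[a_{\tau i}=\left\lfloor\frac{\rho^2\ell\,g_{\mathcal L}(G_i)}{(\rho+1)W}\right\rfloor,\]
where $\mathcal L$ is the list at the moment when $a_{\tau i}$ is used. Let $F_\tau$ be the value of $F$ after round $\tau$, with $F_0=0$.

\begin{lemma}\label{lem:value}
$F_\rho\ge(1-e^{-1}-O(1/\rho))\,f(OPT)$.
\end{lemma}

\begin{proof}
Let $\zeta=(1-11/\rho)/\rho\le1/(\rho+1)$. The groups $G_0,\dots,G_\ell$ and the contents of the large blocks partition $\widetilde{OPT}$, and each round appends one pair for each part $G$. By Lemmas \ref{lem:greedy} and \ref{lem:cheap} and Theorem \ref{thm:share}, this pair increases $F$ by at least $\zeta g_{\mathcal L}(G)$, up to an error of $W/(\rho^2\ell)$ for each of $G_1,\dots,G_\ell$. We may replace $\mathcal L$ here by the list at the end of the round. By submodularity and monotonicity,
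\[F_\tau-F_{\tau-1}\ge\zeta\big(f(\widetilde{OPT})-F_\tau\big)-W/\rho^2.\]
Solving this recurrence gives $f(\widetilde{OPT})-F_\rho\le(1+\zeta)^{-\rho}f(\widetilde{OPT})+W/\rho$. Since $(1+\zeta)^{-\rho}=e^{-1}+O(1/\rho)$, the claim follows from Lemma \ref{lem:block}.
\end{proof}

\begin{lemma}\label{lem:outcome}
Some outcome $S$ of the final $Z_{\mathcal L}$ has $f(S)\ge F_\rho$ and satisfies the hypothesis of Lemma \ref{lem:pack} for the bins $M$ with $\alpha=1-1/\rho$.
\end{lemma}

\begin{proof}
We first apply pipage rounding \cite{AS04,CCPV11}. If $w_i<\rho$, the $\rho$ pairs made for $G_i$ have probabilities that sum to the integer $w_i$. While one of these probabilities is fractional, so is a second one. By submodularity, $F$ is convex when we transfer probability between the two. We can thus make one of them integral without decreasing $F$. Repeating this gives an outcome $S$ with $f(S)\ge F_\rho$ that selects exactly $w_i$ pairs for every such group.

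For $1\le i\le\ell$, let $S_i$ be the union of the selected sets made for $G_i$. By Lemma \ref{lem:cheap}, $|S_i|\le w_i$, both when $w_i<\rho$ and when $w_i\ge\rho$. If $S_i\ne\emptyset$, then $o_{r_i+1}$ exists and every element of $S_i$ costs at most $c(o_{r_i+1})$. Let $S_0$ be the union of the sets from line \ref{line:small}. An element that occurs in several sets is treated as several copies, which only makes packing harder.

Each output of \textsc{Share} takes a $1/\rho$ fraction of the bins of its block, so all these outputs fit. It remains to pack most of $S_0,\dots,S_\ell$ into the top bins.

For $i\ge1$, give the elements of $S_i$ distinct positions in $\{r_i+1,\dots,r_i+w_i\}$. Delete all positions in a uniformly random residue class modulo $\rho$, together with their elements. Each element survives with probability $1-1/\rho$. Renumber the surviving positions in order as $1,\dots,R-R/\rho$. By \eqref{eq:groups}, at least $w_i-1$ of the positions $1,\dots,r_i$ are deleted. Hence a surviving element of $S_i$ gets a new position $j\le r_i+1$, and it fits into the place of $o_j$.

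If $G_0=\emptyset$, then $S_0=\emptyset$ and we are done. Otherwise the places of the elements $o_j$ with $R-R/\rho<j\le R$ are still free. There are $2\rho^8-1$ of them, each of capacity at least $\theta$. Also,
\[c(S_0)\le z\theta+\rho\theta\le c(G_0)+(\rho+1)\theta.\]
Apply Lemma \ref{lem:pour} to $\rho+1$ free places and the spaces that $G_0$ occupies in the top bins. At most $\rho^8+\rho+1$ elements of $S_0$ remain, each of cost at most $\theta$. Since $\rho^8+2\rho+2\le2\rho^8-1$, each of them gets a free place of its own.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Every recorded packing is feasible. By Lemmas \ref{lem:pack}, \ref{lem:value} and \ref{lem:outcome}, one of them has value at least $(1-e^{-1}-O(1/\rho))f(OPT)$. As $\ell=O(\rho\log\rho)$, the number of guesses is
\[(\rho^2\ell+1)^{\rho\ell}\poly(n)=2^{O(\rho^2\log^2\rho)}\poly(n).\]
For each guess, the calls to the subroutines, the evaluations of $g_{\mathcal L}$ and the at most $2^{\rho\ell}$ outcomes take time $2^{O(\rho^2\log\rho)}\poly(|I|)$. Choosing $\rho=\Theta(1/\epsilon)$ proves the first claim. For the second, take $\epsilon=\log\log n/\sqrt{\log n}$.
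\end{proof}

\section{The Lower Bound}\label{sec:low}

We first describe the costs and budgets. We then construct the perturbation $V$, show how to plant a good solution, and combine the two. The notation of Sections \ref{sec:id} and \ref{sec:gen} is no longer in use. We identify sets with their indicator vectors in $[0,1]^N$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. All implicit constants are absolute.

\subsection{The Instance}

Let $\Lambda$ be a large absolute constant, chosen in Section \ref{sec:final}. Put
\begin{gather*}
q=n^k+1,\qquad r=2k+2,\qquad K=(880r)^2,\qquad J=2K,\\
s=\lceil\Lambda K^5\ln^2(q+1)\rceil,\qquad d=2s,\qquad m=dK=Js.
\end{gather*}
Then $m=\Theta(k^{14}\log^2n)$. Since $k\le n^{1/100}$, we have $2m^3\le\sqrt n$ for large $n$.

Partition $N$ into \emph{classes} $N_1,\dots,N_d$, each of size at least $n/(2d)\ge m$. The elements of $N_i$ cost $2d-i$, and there are $K$ bins of budget $2d-i$, called the bins of class $i$. No bin can hold two elements. The total budget $C$ lies in $[dm,2dm]$.

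For $0\le j\le J$, integers $a\ge0$ and sets $S\subseteq N$, define
\[\pi_j(a)=\Ex\big[(a+\mathrm{Bin}(J-j,1/2)-K)_+\big],\qquad\Phi_j(S)=\sum_{i=1}^d\pi_j(|S\cap N_i|).\]
Thus $\Phi_J(S)=\sum_i(|S\cap N_i|-K)_+$ measures how unbalanced $S$ is. In a packing of $S$, at least $\Phi_J(S)$ elements lie in bins of another class, and each of them leaves at least one unit of budget unused. Hence
\begin{equation}\label{eq:waste}
c(S)\le C-\Phi_J(S)\qquad\text{for every feasible }S.
\end{equation}
The formula for the mean deviation of a binomial variable gives
\begin{equation}\label{eq:start}
\Phi_0(\emptyset)=d\cdot\frac K2\binom{2K}{K}4^{-K}\ge\frac{d\sqrt K}{4}.
\end{equation}

We now define the gambler's bets. Each $\pi_j$ is convex and has increments in $[0,1]$, and $\pi_j(a)=\frac12(\pi_{j+1}(a)+\pi_{j+1}(a+1))$. In particular, $\Phi_j\le\Phi_{j+1}+s$. Let $A$ be a set of size $js$ with $0\le j<J$, and let $a_i=|A\cap N_i|$. Put $\gamma_i=\pi_{j+1}(a_i+1)-\pi_{j+1}(a_i)$ and $\bar\gamma=\frac1d\sum_i\gamma_i$. Define two affine functions on $[0,1]^N$:
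\[L_A(x)=\Phi_j(A)+\sum_{i=1}^d(\gamma_i-\bar\gamma)\Big(\sum_{u\in N_i}x_u-a_i\Big),\qquad H_A(x)=L_A(x)+5\sum_{u\in A}(1-x_u).\]
Each coefficient of $L_A$ has absolute value at most $1$. We have $L_A\le H_A$, with equality on supersets of $A$. The function $L_\emptyset$ is the constant $\Phi_0(\emptyset)$.

\begin{lemma}\label{lem:planes}
Let $|A|=js$ with $0\le j<J$.
\begin{enumerate}
\item[(a)] If $|S|\ge(j+1)s$, then $L_A(S)\le\Phi_{j+1}(S)$.
\item[(b)] If $|A'|=hs$ with $0\le h<j$, and $|S|\le(h+1)s$, then $L_{A'}(S)\le H_A(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The recursion for $\pi_j$ gives $\Phi_j(A)=\Phi_{j+1}(A)+\bar\gamma s$. Therefore
\[L_A(S)=\sum_i\big(\pi_{j+1}(a_i)+\gamma_i(|S\cap N_i|-a_i)\big)-\bar\gamma\big(|S|-(j+1)s\big).\]
By convexity, the secant of $\pi_{j+1}$ through $a_i$ and $a_i+1$ is at most $\pi_{j+1}$ at every integer. So the sum is at most $\Phi_{j+1}(S)$. The subtracted term is non-negative.

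(b) Let $t=|A\setminus S|$. Then $t\ge(j-h-1)s$. Since $|S|\le|A|$, the sets $S$ and $A$ differ in at most $2t$ elements. Using (a) for $A'$, and then $\Phi_j(A)=L_A(A)$, we get
\[L_{A'}(S)\le L_{A'}(A)+2t\le\Phi_{h+1}(A)+2t\le\Phi_j(A)+3t\le L_A(S)+5t=H_A(S).\qedhere\]
\end{proof}

\subsection{The Perturbation}

The adversary keeps lists $\mathcal A_1,\dots,\mathcal A_{J-1}$, which are initially empty. To \emph{register} a set $S$, it appends an arbitrary subset of $S$ of size $js$ to $\mathcal A_j$, for every $1\le j<J$ with $js\le|S|$. At most $q$ sets will be registered. We now define the function $V$ associated with the current lists.

Let $\mu=d/(48\sqrt K)$ and $\beta=\ln(q+1)/\mu$, and let $\psi(t)=\beta^{-1}\ln(1+e^{\beta t})$. For $L\le H$, the following is a smooth way of clipping a number $T$ to the interval $[L,H]$:
\[\mathrm{clip}(L,H,T)=T+\psi(L-T)-\psi(T-H)=\frac1\beta\ln\frac{e^{\beta L}+e^{\beta T}}{1+e^{\beta(T-H)}}.\]
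The last expression shows that $T'=\mathrm{clip}(L,H,T)$ satisfies
\begin{equation}\label{eq:clip}
e^{\beta T'}\le e^{\beta L}+e^{\beta T},\qquad e^{-\beta T'}\le e^{-\beta H}+e^{-\beta T},\qquad T'=L\ \text{ if }L=H.
\end{equation}

For a nonempty list $\mathcal A_j=(A_1,\dots,A_b)$, define
\[T_{b+1}=H_{A_b},\qquad T_a=\mathrm{clip}(L_{A_a},H_{A_a},T_{a+1})\quad(a=b,\dots,1),\qquad Q_j=T_1.\]
The oldest entry is applied last, so it takes priority over the later ones.

We combine the lists by a smooth minimum. Let $\sigma(t)=\int_0^t(1-\chi(\xi+1))\,d\xi$. Then $\sigma(t)=0$ for $t\le0$, $\sigma(t)\ge t-1$, and $0\le\sigma'\le1$. Let $V_0$ be the constant $\Phi_0(\emptyset)$. For $1\le j<J$, let $V_j=V_{j-1}$ if $\mathcal A_j$ is empty, and otherwise let
\[V_j=V_{j-1}-\beta^{-1}\sigma\big(\beta(V_{j-1}-Q_j-3j\mu)\big).\]
Finally, let $V=V_{J-1}$. Since $1/\beta\le\mu$, for nonempty $\mathcal A_j$ we have
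\begin{equation}\label{eq:min}
V_j\le Q_j+(3j+1)\mu,\qquad\text{and}\qquad V_j=V_{j-1}\ \text{ wherever }\ V_{j-1}\le Q_j+3j\mu.
\end{equation}

\begin{lemma}\label{lem:stable}
We always have $V(\emptyset)=V_0$. Once $S$ is registered, later registrations do not change $V(S)$. If $S$ is registered and $|S|=m$, then $V(S)\le\Phi_J(S)+d\sqrt K/8$.
\end{lemma}

\begin{proof}
Let $S$ be registered or empty. Put $h=\min\{\lfloor|S|/s\rfloor,J-1\}$ and $\lambda=\max_{|A|=hs}L_A(S)$.

For $1\le j\le h$, the list $\mathcal A_j$ has an entry $A_a\subseteq S$. By \eqref{eq:clip}, $T_a(S)=L_{A_a}(S)$, whatever entries follow. Hence $Q_1(S),\dots,Q_h(S)$ and $V_h(S)$ never change again.

If $h\ge1$, apply the first inequality of \eqref{eq:clip} to the entries of $\mathcal A_h$ that precede $A_a$. This gives $e^{\beta Q_h(S)}\le qe^{\beta\lambda}$, so $Q_h(S)\le\lambda+\mu$. By \eqref{eq:min},
\begin{equation}\label{eq:Vh}
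V_h(S)\le\lambda+(3h+2)\mu.
\end{equation}
This also holds for $h=0$, where $V_0=\lambda$.

Now let $h<j<J$ and suppose that $\mathcal A_j$ is nonempty. Then $|S|<(h+1)s$, and Lemma \ref{lem:planes}(b) gives $H_A(S)\ge\lambda$ for all entries $A$ of $\mathcal A_j$. By the second inequality of \eqref{eq:clip}, $e^{-\beta Q_j(S)}\le(q+1)e^{-\beta\lambda}$. Thus
\[Q_j(S)+3j\mu\ge\lambda+(3j-1)\mu\ge V_h(S).\]
By \eqref{eq:min} and induction on $j$, we get $V(S)=V_h(S)$. This proves the first two claims.

If $|S|=m$, then $h=J-1$, and $\lambda\le\Phi_J(S)$ by Lemma \ref{lem:planes}(a). The last claim follows from \eqref{eq:Vh}, because $3J\mu=d\sqrt K/8$.
\end{proof}

Next we bound the derivatives of $V$. For $v\in\mathbb R^N$, let $\|v\|$ be the largest absolute value of the derivative in direction $v$ of any $L_A$ or $H_A$, where $A$ ranges over the entries of the lists. For a smooth function $T$, let $\|D^iT\|$ denote, at a given point, the least number such that $|D^iT[v_1,\dots,v_i]|\le\|D^iT\|\cdot\|v_1\|\cdots\|v_i\|$ for all directions.

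\begin{lemma}\label{lem:smooth}
Everywhere on $[0,1]^N$, we have $\|DV\|\le1$, $\|D^2V\|=O(J\beta)$ and $\|D^3V\|=O(J^2\beta^2)$.
\end{lemma}

\begin{proof}
We first show by backward induction that every function $T=T_a$ satisfies
\[\|DT\|\le1,\qquad\|D^2T\|\le4\beta,\qquad\|D^3T\|\le32\beta^2.\]
This holds for the affine function $T_{b+1}$. Suppose that it holds for $T$, and let $T'=\mathrm{clip}(L_A,H_A,T)$. At a fixed point, put $p_1=\psi'(L_A-T)$, $p_2=\psi'(T-H_A)$ and $p=p_1+p_2$. The function $\psi'$ is positive and increasing, and $\psi'(t)+\psi'(-t)=1$. As $L_A\le H_A$, it follows that $p\le1$. So
\[DT'=(1-p)DT+p_1DL_A+p_2DH_A\]
is a convex combination, and $\|DT'\|\le1$. We also have $|\psi''|\le\beta\psi'$ and $|\psi'''|\le\beta^2\psi'$. The differentials of $L_A-T$ and $T-H_A$ have norm at most $2$. The chain rule now gives
\begin{align*}
\|D^2T'\|&\le(1-p)\|D^2T\|+4\beta p\le4\beta,\\
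\|D^3T'\|&\le(1-p)\|D^3T\|+6\beta p\|D^2T\|+8\beta^2p\le32\beta^2.
\end{align*}
In particular, these bounds hold for each $Q_j$, however long its list is.

Likewise, $DV_j$ is a convex combination of $DV_{j-1}$ and $DQ_j$. Since $\sigma''$ and $\sigma'''$ are bounded,
\begin{align*}
\|D^2V_j\|&\le\|D^2V_{j-1}\|+O(\beta),\\
\|D^3V_j\|&\le\|D^3V_{j-1}\|+O(\beta)\|D^2V_{j-1}\|+O(\beta^2).
\end{align*}
Summing over $j$ proves the lemma.
\end{proof}

\subsection{Planting an Optimal Solution}

The next lemma plants a set $O$ of value close to $1$ under any perturbation that is smooth enough and nearly constant in the direction of $O$. We write $\bd_u=m\,\partial/\partial x_u$ and call compositions of these operators \emph{scaled derivatives}.

\begin{lemma}\label{lem:plant}
There is an absolute constant $\kappa\in(0,1/4]$ with the following property. Let $\omega\in[\frac1{2m},\frac2m]^N$, let $O\subseteq N$ satisfy $|O|=m$ and $\omega(O)=1$, and let $0<\delta\le1/10$. Let $U$ be a smooth function on $[0,1]^N$ with $U(0)=0$ such that
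\begin{enumerate}
\item[(i)] the scaled derivatives of $U$ of orders $1$, $2$ and $3$ have absolute value at most $\kappa$;
\item[(ii)] $\nabla U\cdot\one_O$ and its scaled derivatives of orders $1$ and $2$ have absolute value at most $\kappa\delta$.
\end{enumerate}
Then there is a monotone submodular function $f$ with $f(O)\ge1-5\delta$ such that
\[f(S)=1-e^{-\omega(S)-U(S)}\qquad\text{whenever }\omega(S\cap O)\le\delta.\]
\end{lemma}

\begin{proof}
Define $\phi$ on $[0,1]$ by $\phi(0)=1$, $\phi'(0)=-1$ and $\phi''(t)=e^{-t}\chi(t/(2\delta))$. Then $\phi$ is convex, equals $e^{-t}$ on $[0,2\delta]$, and is affine on $[4\delta,1]$. Also $-1\le\phi'\le-1/2$. From $\phi(1)=\int_0^1(1-t)\phi''(t)\,dt$ we get $\delta\le2\delta(1-2\delta)^2\le\phi(1)\le4\delta$. Hence
\begin{equation}\label{eq:phi}
\phi(t)\ge\max\{1-t,\delta\}.
\end{equation}

Write $x\in[0,1]^N$ as $x=y+z$, where $y$ is supported outside $O$ and $z$ is supported on $O$. Put $t=\omega\cdot z$ and $E(y)=\omega\cdot y+U(y)$. Define
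\begin{align*}
\Delta(x)&=e^{-t}\big(1-e^{U(y)-U(y+z)}\big)-\nabla U(y)\cdot z,\\
\Gamma(x)&=\nabla U(y)\cdot z+\chi(t/\delta)\Delta(x),\\
\Psi(x)&=e^{-E(y)}\big(\phi(t)-\Gamma(x)\big),
\end{align*}
and let $f(S)=1-\Psi(S)$. If $t\le\delta$, substitution gives $\Psi(x)=e^{-\omega\cdot x-U(x)}$. Moreover, $\Psi(O)=\phi(1)-\nabla U(0)\cdot\one_O\le5\delta$. To prove that $f$ is monotone and submodular, it suffices to show that $\Psi$ has non-positive first and non-negative second partial derivatives. We begin with two estimates.

\smallskip
\textbf{Estimate 1:} \emph{$\Gamma$ and its scaled derivatives of order at most $2$ are $O(\kappa)$.}
By (i) and $\|z\|_1\le m$, this holds for $\nabla U(y)\cdot z$ and for $U(y)-U(y+z)$. It therefore holds for $\Delta$. At $z=0$, both $\Delta$ and all its first derivatives vanish. Integrate along the segment from $y$ to $y+z$ and use $\|z\|_1\le2mt$. We find that the scaled first derivatives of $\Delta$ are $O(\kappa t)$ and that $\Delta=O(\kappa t^2)$. The factor $\chi(t/\delta)$ vanishes for $t\ge2\delta$, and its scaled derivatives of order $i$ are $O(\delta^{-i})$. The product rule gives the estimate.

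\smallskip
\textbf{Estimate 2:} \emph{$\Gamma$ and its scaled derivatives of order at most $2$ in the variables $y$ are $O(\kappa\phi(t))$.}
For $t\le2\delta$, this follows from Estimate 1, because $\phi(t)\ge4/5$. For $t>2\delta$,
\[\Gamma(x)=\nabla U(y)\cdot\one_O-\nabla U(y)\cdot(\one_O-z).\]
As $\|\one_O-z\|_1\le2m(1-t)$, conditions (i) and (ii) give the bound $O(\kappa(\delta+1-t))$. Now use \eqref{eq:phi}.

\smallskip
Let $\bar\omega=m\omega$, whose entries lie in $[1/2,2]$. For $u,v\notin O$ and $o,o'\in O$, condition (i) and the two estimates give
\begin{align*}
e^{E(y)}\,\bd_u\Psi&=-\phi(t)\big(\bar\omega_u+O(\kappa)\big),&
e^{E(y)}\,\bd_u\bd_v\Psi&=\phi(t)\big(\bar\omega_u\bar\omega_v+O(\kappa)\big),\\
e^{E(y)}\,\bd_o\Psi&=\bar\omega_o\phi'(t)+O(\kappa),&
e^{E(y)}\,\bd_u\bd_o\Psi&=-\bar\omega_u\bar\omega_o\phi'(t)+O(\kappa).
\end{align*}
For small $\kappa$, all four have the required signs. Finally,
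\[e^{E(y)}\,\bd_o\bd_{o'}\Psi=\bar\omega_o\bar\omega_{o'}\phi''(t)-\bd_o\bd_{o'}\Gamma.\]
For $t\le2\delta$, the first term is at least $1/5$ and the second is $O(\kappa)$. For $t>2\delta$, the first term is non-negative, and the second is zero because $\Gamma$ is linear in $z$.
\end{proof}

\subsection{The Adversary}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\delta=2r/m\le1/10$ and $\omega_u=c(u)/C\in[\frac1{2m},\frac2m]$. Let $U=(V-V_0)/C$, where $V$ refers to the current lists. The adversary answers a query $S$ as follows.
\begin{itemize}
\item If $|S|\le m^2$, it registers $S$ and then answers $\min\{1-e^{-\omega(S)-U(S)},\,1-5\delta\}$.
\item If $|S|>m^2$, it registers a subset $S'\subseteq S$ of size $m^2$ and answers $1-5\delta$.
\end{itemize}
After at most $n^k$ queries, the algorithm outputs a feasible set. Fill each empty bin with an unused element of its class. This gives a feasible set $S^*$ of size $m$ that contains the output. Register $S^*$ as well. From now on, $V$ and $U$ refer to the final lists. By Lemma \ref{lem:stable}, $U(0)=0$, and the formula for each earlier answer is unchanged.

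\smallskip
\textbf{The planted set.} Choose $K$ uniformly random elements from each class, and let $O$ be their union. Then $O$ is feasible, $|O|=m$ and $\omega(O)=1$. A registered set has at most $m^2$ elements, so it contains $r$ or more elements of $O$ with probability at most
\[\binom{m^2}{r}\Big(\frac{2m}{n}\Big)^r\le n^{-r/2}=n^{-k-1}<\frac1q.\]
We can therefore fix $O$ so that every registered set $S$ has $|S\cap O|<r$, and hence $\omega(S\cap O)\le\delta$.

We check the hypotheses of Lemma \ref{lem:plant}. Every coordinate vector $e_u$ has $\|e_u\|\le6$. The derivative of $L_A$ in direction $\one_O$ is $K\sum_i(\gamma_i-\bar\gamma)=0$. Each list entry is a subset of a registered set, so $\|\one_O\|\le5r=\frac52\delta m$. Since $C\ge dm$, Lemma \ref{lem:smooth} bounds the quantities in (i) by $O((J\beta m)^2/d)$ and those in (ii) by $O(\delta(J\beta m)^2/d)$. Here we used
\[J\beta m=96K^{5/2}\ln(q+1)\ge1.\]
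By the choice of $d$, we have $(J\beta m)^2/d\le96^2/\Lambda$. The implicit constants in these bounds do not depend on $\Lambda$, so (i) and (ii) hold once $\Lambda$ is large enough.

\smallskip
\textbf{The objective.} Let $f$ be given by Lemma \ref{lem:plant}, and let $f^*=\min\{f,1-5\delta\}$. Truncation preserves monotone submodularity. We have $f^*(\emptyset)=0$ and $f^*(O)=1-10r/m$.

The function $f^*$ agrees with the answers to all queries of size at most $m^2$. For a larger query $S$ with registered subset $S'$, condition (i) gives $\omega(S')+U(S')\ge m^2(\frac1{2m}-\frac\kappa m)\ge m/4$. Thus $f(S)\ge f(S')\ge1-e^{-m/4}\ge1-5\delta$, and this answer is correct too. Since the algorithm is deterministic, it produces the same output when it is run on $f^*$.

\smallskip
\textbf{The value of the output.} By \eqref{eq:waste}, \eqref{eq:start} and Lemma \ref{lem:stable},
\[\omega(S^*)+U(S^*)=\frac{c(S^*)+V(S^*)-V_0}{C}\le1-\frac{d\sqrt K}{8C}\le1-\frac{\sqrt K}{16m}=1-\frac{55r}{m}.\]
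Consequently,
\[f^*(S^*)\le1-e^{-1}\Big(1+\frac{55r}{m}\Big)\le1-e^{-1}-\frac{20r}{m}\le\Big(1-e^{-1}-\frac{10r}{m}\Big)f^*(O).\]
The output is a subset of $S^*$, and $r/m=\Omega(1/(k^{13}\log^2n))$. This proves the theorem.
\end{proof}

Irrational oracle values are not essential. As in \cite{JSYYZZ26}, we can add a small concave term and round. The function $n^{-4}\big(\lfloor n^4f^*(S)\rfloor+|S|(2n-|S|)\big)$ is monotone. It is submodular because rounding changes a second difference by less than $2$, while the quadratic term contributes $-2$. It differs from $f^*$ by at most $n^{-2}$, and a query to it can be simulated by one query to $f^*$. So Theorem \ref{thm:lower} also holds for objectives whose values have $O(\log n)$ bits.

\begin{proof}[Proof of Corollary \ref{cor}]
The hard instances have input size $\poly(n)$. Part 1 follows from Theorem \ref{thm:upper} and from Theorem \ref{thm:lower} with constant $k$. For part 2, take $k=\lfloor n^{1/100}\rfloor$. For part 3, suppose that the algorithm makes at most $T(\epsilon)n^{k-1}$ queries on these instances, where $k$ is a constant. Given a small $\epsilon$, let $n$ be the largest integer with $\epsilon<c_0/(k^{13}\log^2n)$. Theorem \ref{thm:lower} forces $T(\epsilon)>n=2^{\Omega(1/\sqrt\epsilon)}$.
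\end{proof}

\section{Conclusion}\label{sec:con}

Deterministic polynomial-time algorithms for SMKP can approach the ratio $1-e^{-1}$ at an inverse polylogarithmic rate, and no faster. We have not determined the exponent: the least possible loss lies between $\Omega(1/\log^2n)$ and $O(\log\log n/\sqrt{\log n})$. Our lower bound does not apply to randomized algorithms, and we leave open whether they can attain exactly $1-e^{-1}$ in polynomial time. It also uses many distinct budgets, so it does not exclude a deterministic $(1-e^{-1})$-approximation in the identical case.

\end{document}
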